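\documentclass[12pt]{iopart}

\newcommand{\Dslash}{D \! \! \! \! /}
\newcommand{\half}{\mbox{\small{$\frac{1}{2}$}}}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\Nda}{N^d_{\!A}}
\newcommand{\Noda}{N^o_{\!A}}
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\Op}{{\cal O}}
\newcommand{\ab}{\bar{a}}
\newcommand{\cb}{\bar{c}}

\begin{document}

\title[LCO method in the MAG]{The diagonal gluon mass and the local composite
operator method in the $SU(N)$ maximal abelian gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the local composite operator method in the maximal abelian gauge to
the diagonal gluon mass operator and to $SU(N)$. The diagonal operator is shown
to be renormalizable to all orders if and only if an independent ghost mass
operator accompanies it. Seven of the nine entries of the mixing matrix are
fixed to all orders by known renormalization group functions. We compute the
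other two at one loop and the vacuum divergences at two loops. For $N \geq 4$
there is a gauge on which the renormalization group fixes the off-diagonal
effective potential uniquely, and we evaluate this potential at one loop.
\end{abstract}

\maketitle

\section{Introduction}

The condensation of a dimension two operator is one way in which the gluons of
quantum chromodynamics (QCD) might acquire an effective mass. The local
composite operator (LCO) method tests this idea by supplying a renormalizable
effective potential for the operator. In the Landau gauge the potential was
found at two loops in \cite{2,3} and is now known at three loops, \cite{4}.
Questions of abelian dominance are better posed in the maximal abelian gauge
(MAG), where diagonal and off-diagonal gluons are distinguished from the
outset. Much less is known there.

The position was reviewed by Browne {\em et al} in \cite{1}. The BRST invariant
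off-diagonal mass operator is renormalizable to all orders, \cite{5}, and its
anomalous dimension is available at three loops, \cite{6}. However, the
potential was known only for $SU(2)$ at one loop. The resulting mass,
$2.25 \Lambda_{\overline{\rm MS}}$, uses the Landau gauge vacuum energy as an
input, \cite{5}. Moreover, the renormalizability of a mass term for the
diagonal gluon was left open in \cite{1}. That question has gained in interest
since van Egmond {\em et al} used such a term to describe $SU(2)$ lattice
propagators at one loop, \cite{7}. The mixing of gluon and ghost mass operators
was computed at one loop in \cite{8} and at two loops in \cite{1}, but for the
Curci-Ferrari gauge.

In this article we settle the question of the diagonal mass. The action
proposed in \cite{1} is not renormalizable as it stands, but becomes so to all
orders once one more operator is included. We determine the structure of the
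mixing matrix to all orders and check it against a two loop calculation of the
vacuum divergences. The same calculation then provides the one loop potential
beyond $SU(2)$.

\section{Background}

We work in Euclidean space with gauge group $SU(N)$ and $\Nf$ massless quarks,
using dimensional regularization in $d = 4 - 2\epsilon$ and the $\MSbar$ scheme.
Write $[X,Y]^A = f^{ABC} X^B Y^C$ and $(X,Y) = X^A Y^A$. Subscripts $d$ and $o$
denote projection on the diagonal and off-diagonal sectors, whose dimensions are
$\Nda$ and $\Noda$. We set
\begin{equation}
r ~=~ \frac{\Nda}{\Noda} ~=~ \frac{1}{N} ~~,~~ a ~=~ \frac{g^2}{16\pi^2} ~~,~~
\ab ~=~ C_A a ~.
\end{equation}
The gauge field is $A_\mu + B_\mu$ with $A_\mu$ diagonal and $B_\mu$
off-diagonal, and $D_\mu = \partial_\mu + g [A_\mu, \cdot \,]$. With $c$ and
$\cb$ the off-diagonal ghosts, the MAG Lagrangian in the form of \cite{9} is
\begin{eqnarray}
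L &=& \frac{1}{4} (G_{\mu\nu},G_{\mu\nu}) + \bar{\psi} \Dslash \psi
+ \frac{1}{2\alpha} (D \cdot B)^2 + L_{\rm gh} + L_d \nonumber \\
L_{\rm gh} &=& (D_\mu \cb, D_\mu c) + \frac{g}{2} (D_\mu \cb,[B_\mu,c])
+ \frac{g}{2} ([B_\mu,\cb], D_\mu c) \nonumber \\
&& -~ g^2 ([B_\mu,\cb]_d,[B_\mu,c]_d)
+ \frac{\alpha g^2}{4} ([\cb,\cb]_d,[c,c]_d) \nonumber \\
&& +~ \frac{\alpha g^2}{8} \left\{ ([\cb,\cb]_o,[c,c]_o)
+ ([\cb,c]_o,[\cb,c]_o) \right\} \nonumber \\
L_d &=& b^i \partial_\mu A^i_\mu - \cb^i \partial_\mu \left( \partial_\mu c^i
+ g [B_\mu,c]^i \right) ~.
\label{lag}
\end{eqnarray}
Only the first term of $L_d$ breaks local $U(1)^{N-1}$ invariance.

We will need the equivariant BRST transformation, \cite{9,10}. It acts on quarks
as a gauge transformation with parameter $c$, and
\begin{eqnarray}
s A_\mu &=& g [B_\mu,c]_d ~~,~~ s B_\mu ~=~ D_\mu c + g [B_\mu,c]_o \nonumber \\
s c &=& - \frac{g}{2} [c,c]_o ~~,~~ s \cb ~=~ b ~~,~~
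s b ~=~ \frac{g^2}{2} [\cb,[c,c]_d] ~.
\end{eqnarray}
Its square is a $U(1)^{N-1}$ gauge transformation. With
$h = b + \half g [\cb,c]_o$ one has, up to a total derivative,
\begin{equation}
s \left( \cb, D \cdot B - \half \alpha h \right) ~=~ (h, D \cdot B)
- \half \alpha (h,h) + L_{\rm gh}
\label{exact}
\end{equation}
and integrating over $h$ returns the terms in (\ref{lag}). The full BRST
transformation is $s$ plus a diagonal gauge transformation with parameter $c^i$,
together with $c^i \rightarrow - \half g [c,c]^i$ and $\cb^i \rightarrow b^i$.
It leaves $L_d$ invariant and agrees with $s$ on $U(1)^{N-1}$ invariant
expressions, so we do not distinguish the two.

We take the following from \cite{5}. The Lagrangian (\ref{lag}) is
multiplicatively renormalizable to all orders, the product $g A_\mu$ is not
renormalized, and
\begin{equation}
\Op ~=~ \half (B_\mu,B_\mu) + \alpha (\cb,c)
\end{equation}
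is multiplicatively renormalizable. Our sign for the ghost bilinears is opposite
to that of \cite{1}. Let a dot denote $\mu^2 d/d\mu^2$. A source $J$ for $\Op$
runs as $\dot{J} = - \gamma_\Op J$, and we write
$\dot{\alpha} = \alpha \gamma_\alpha \equiv \rho$. Both functions are known at
three loops, \cite{6}. For $\Nf = 0$ we have
$\gamma_\Op = \sum \gamma_n \ab^n$ and $\rho = \sum \rho_n \ab^n$ with
\begin{eqnarray}
12 \gamma_1 &=& 35 - 3\alpha - 6 r (\alpha + 3) \nonumber \\
96 \gamma_2 &=& 898 - 66 \alpha - 6 \alpha^2
- r (323 + 354 \alpha + 54 \alpha^2) \nonumber \\
&& +~ r^2 (510 - 372 \alpha - 60 \alpha^2) \nonumber \\
12 \rho_1 &=& 26 \alpha - 3 \alpha^2 - 6 r (\alpha^2 + 6 \alpha + 6) \nonumber \\
48 \rho_2 &=& 354 \alpha - 51 \alpha^2 - 3 \alpha^3
- r (928 + 647 \alpha + 339 \alpha^2 + 27 \alpha^3) \nonumber \\
&& +~ r^2 (2016 + 294 \alpha - 366 \alpha^2 - 30 \alpha^3)
\label{known}
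\end{eqnarray}
whilst $\dot{\ab} = - b_0 \ab^2 - b_1 \ab^3 - \ldots$ with $b_0 = 11/3$ and
$b_1 = 34/3$. Primes will denote $\partial/\partial \alpha$. Note that
$2 \gamma_1 = b_0 + \rho_1^\prime$.

\section{LCO method}

We couple three operators to local sources by adding
\begin{equation}
L_m ~=~ J \Op + \nu (\cb,c) + \half w (A_\mu,A_\mu)
\label{src}
\end{equation}
to (\ref{lag}). The treatment of \cite{5} has $\nu = w = 0$, and the action
queried in \cite{1} has $\nu = 0$. For constant sources the squared masses of
the transverse and longitudinal off-diagonal gluons, the ghost and the diagonal
gluon are respectively
\begin{equation}
J ~~,~~ y ~=~ \alpha J ~~,~~ z ~=~ \alpha J + \nu ~~,~~ w ~.
\end{equation}

The vacuum energy has divergences quadratic in the sources. Hence the minimally
subtracted energy density $W_R$ obeys an inhomogeneous equation
\begin{equation}
\dot{W}_R ~=~ \frac{\Noda}{16\pi^2} \, \Delta(J,\nu,w)
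\label{wrge}
\end{equation}
where $\Delta$ is a quadratic form. The LCO method, \cite{2}, adds a finite
quadratic term which cancels the right hand side. For the single source $J$ this
reads
\begin{equation}
W ~=~ W_R - \frac{\Noda}{32\pi^2} \, \zeta J^2 ~~,~~
\mu^2 \frac{d~}{d\mu^2} \left( \zeta J^2 \right) ~=~ 2 \Delta(J,0,0) ~.
\label{zeq}
\end{equation}
With three sources $\zeta$ becomes a symmetric matrix. A Hubbard-Stratonovich
transformation trades the quadratic term for auxiliary fields coupled linearly
to the sources. Their effective potential is therefore the Legendre transform of
$W$. The construction requires that the sources close under renormalization, and
we turn to this first.

\section{All orders renormalization}

Our main result is that $L + L_m$, supplemented by terms quadratic in the
sources, is renormalizable to all orders, with
\begin{eqnarray}
\dot{J} &=& -~ \gamma_\Op J ~-~ 2 \gamma_\Op^\prime \, \nu ~+~ \gamma_{Jw} w
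\nonumber \\
\dot{\nu} &=& -~ \left( \gamma_\Op - \rho^\prime \right) \nu ~+~
\gamma_{\nu w} w \nonumber \\
\dot{w} &=& \frac{\dot{a}}{a} \, w
\label{main}
\end{eqnarray}
and
\begin{equation}
J \frac{\partial \Delta}{\partial \nu} ~=~ 2
\frac{\partial \Delta}{\partial \alpha} ~~~~ \mbox{at} ~~ \nu = w = 0 ~.
\label{vacid}
\end{equation}
In particular $w/a$ is a renormalization group invariant. Only $\gamma_{Jw}$ and
$\gamma_{\nu w}$ are new functions.

We begin with closure and the last line of (\ref{main}). The argument is the one
familiar from massive electrodynamics and makes no use of BRST symmetry in the
source sector. Under $\delta A_\mu = \partial_\mu \omega$, with the charged
fields rotated accordingly, the action $S$ changes by
\begin{equation}
\delta S ~=~ \int \left( b^i \partial^2 \omega^i
+ w A^i_\mu \partial_\mu \omega^i \right) ~.
\label{ward}
\end{equation}
This is linear in the quantum fields for an arbitrary local $w$. Suppose that
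the counterterms through $n$ loops are $U(1)^{N-1}$ invariant, so that
(\ref{ward}) still holds. The regularization respects the transformation,
\cite{11}. Hence the variation of the one particle irreducible functional is
exactly (\ref{ward}), and its pole part at $n+1$ loops is invariant. By power
counting this pole part is a local polynomial of dimension four, in which each
source has dimension two.

The source independent terms are those of the massless theory. Up to total
derivatives, the others are products of two sources, or a source multiplying a
dimension two scalar of ghost number zero. Diagonal ghosts cannot occur in the
latter, since $c^i$ has no vertex and $\cb^i$ enters only through its
derivative. Neither can $b^i$, which has no vertex. Local $U(1)^{N-1}$
invariance excludes $A^i_\mu A^j_\mu$, $\partial_\mu A^i_\mu$ and all charged
operators. What remains, in a root basis, is
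\begin{equation}
\sum_\lambda u_\lambda B^\lambda_\mu B^{-\lambda}_\mu ~~~~ \mbox{and} ~~~~
\sum_\lambda v_\lambda \cb^{\,\lambda} c^{-\lambda} ~.
\end{equation}
The action is invariant under global colour permutations, which act transitively
on the roots of $SU(N)$. Therefore $u_\lambda$ and $v_\lambda$ are independent
of $\lambda$, and the operators are $(B_\mu,B_\mu)$ and $(\cb,c)$. These
counterterms are absorbed in the bare sources $J_{\rm o}$ and $\nu_{\rm o}$.
They are invariant, which completes the induction. The term
$w (A_\mu,A_\mu)$ receives no counterterm. As $g A_\mu$ is not renormalized,
neither is $w/g^2$.

Next we determine the $\nu$ column of (\ref{main}). The idea that a soft
breaking term renormalizes like the variation of a dimensionless parameter is
familiar from supersymmetry, \cite{12}. The control of gauge parameter
dependence by a BRST exact insertion goes back to \cite{13}, and was applied to
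the LCO vacuum energy in \cite{5,14}. As the $\MSbar$ constants do not depend on
the sources, we may take $J$ and $\nu$ constant and $w = 0$. From the
transformations above,
\begin{equation}
s \, \half (B_\mu,B_\mu) ~=~ - (D \cdot B, c) ~~,~~ s (\cb,c) ~=~ (h,c)
\end{equation}
up to a total derivative. Hence
$s \int J \Op = - J \int (c, \delta S/\delta b)$. At $\nu = 0$ the action is
therefore invariant under the Curci-Ferrari type deformation, \cite{15,16},
\begin{equation}
s_J ~=~ s + J \int \left( c, \frac{\delta ~}{\delta b} \right) ~.
\end{equation}
Using (\ref{exact}) and $s_J (\cb,h) = s (\cb,h) - J (\cb,c)$ we find
\begin{equation}
\frac{\partial S}{\partial \alpha} ~=~ \int \left[ - \half s (\cb,h)
+ J (\cb,c) \right] ~=~ - \half s_J \int (\cb,h)
+ \frac{J}{2} \frac{\partial S}{\partial \nu} ~.
\end{equation}
The $s_J$ exact term has zero expectation value. Applied to the bare theory this
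shows that a free energy $F$ satisfies
\begin{equation}
\frac{\partial F}{\partial \alpha_{\rm o}} ~=~ \frac{J_{\rm o}}{2}
\frac{\partial F}{\partial \nu_{\rm o}} ~~~~ \mbox{at} ~~ \nu_{\rm o} = 0 ~.
\label{niel}
\end{equation}

To extract renormalization constants from (\ref{niel}) we need a free energy
which is finite and can tell $J$ from $\nu$. Compactify one direction on a
circle of length $\ell$, and twist all fields by the cyclic permutation of the
$N$ colours. Give the quarks a generic additional phase. The twist preserves
$s_J$ and fixes no vector in the diagonal sector. So for $J > 0$ and
$\alpha > 0$ every mode is gapped and there are no infrared divergences. Let $F$
be the difference of the free energy densities for two lengths $\ell$ and
$\ell_0$. The vacuum counterterms cancel in $F$, which is thus finite in terms
of renormalized parameters.

At one loop and $\nu = 0$,
\begin{equation}
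\frac{\partial F}{\partial J} ~=~ 3 \Omega(J) - \alpha \Omega(\alpha J) ~~,~~
\frac{\partial F}{\partial \nu} ~=~ -~ 2 \Omega(\alpha J)
\label{indep}
\end{equation}
where $2\Omega(u)$ is the corresponding difference of traces of the coincident
scalar propagator with squared mass $u$, taken over the off-diagonal sector.
Only winding numbers divisible by $N$ contribute, so the $\ell$ dependent part
of $\Omega(u)$ falls like $e^{-N \ell \sqrt{u}}$ times a power of $\ell$. For
$\alpha \neq 1$ the two functions of $\ell$ in (\ref{indep}) are therefore
linearly independent.

By closure, and since $\Op$ is multiplicatively renormalizable, we may write
$J_{\rm o} = Z_\Op J + Z_{J\nu} \nu$ and $\nu_{\rm o} = Z_\nu \nu$. The $\MSbar$
constant $Z_g$ is independent of $\alpha$. At $\nu = 0$ the chain rule and
(\ref{niel}) then give
\begin{equation}
\frac{2}{J} \frac{\partial F}{\partial \alpha}
- \frac{\partial F}{\partial \nu} ~=~
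\left( 2 Z_\Op^\prime - Z_{J\nu} \right) \frac{\partial F}{\partial J_{\rm o}}
+ \left( Z_\Op \alpha_{\rm o}^\prime - Z_\nu \right)
\frac{\partial F}{\partial \nu_{\rm o}} ~.
\label{chain}
\end{equation}
The left hand side is finite, whilst both brackets are pure pole series. Suppose
they do not both vanish, and take the lowest order in $a$ at which one is
non-zero. At that order they multiply the finite one loop functions
(\ref{indep}). Their highest pole must cancel, which contradicts linear
independence. Hence
\begin{equation}
Z_{J\nu} ~=~ 2 Z_\Op^\prime ~~,~~ Z_\nu ~=~ Z_\Op \, \alpha_{\rm o}^\prime ~.
\label{zs}
\end{equation}
At each order these are identities between rational functions of $\alpha$, so
they hold for all $\alpha \neq 0$.

Differentiating $\dot{Z}_\Op = \gamma_\Op Z_\Op$ and $\dot{\alpha}_{\rm o} = 0$
with respect to $\alpha$ gives
\begin{equation}
\mu^2 \frac{d Z_\Op^\prime}{d\mu^2} ~=~ \gamma_\Op^\prime Z_\Op
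+ (\gamma_\Op - \rho^\prime) Z_\Op^\prime ~~,~~
\mu^2 \frac{d \alpha_{\rm o}^\prime}{d\mu^2} ~=~
- \rho^\prime \alpha_{\rm o}^\prime ~.
\end{equation}
Then $\dot{J}_{\rm o} = \dot{\nu}_{\rm o} = 0$ yields the $\nu$ terms of
(\ref{main}). Finally, (\ref{niel}) also holds for the bare vacuum energy in
infinite volume, for which (\ref{zs}) makes the right hand side of (\ref{chain})
vanish. Its pole parts therefore obey $J \partial_\nu = 2 \partial_\alpha$.
Since $\Delta$ is the sum of the simple pole residues weighted by the loop
order, (\ref{vacid}) follows.

\section{Two loop renormalization}

We now compute the two loop vacuum divergences with all three sources present.
They contain the one loop mixing matrix as well as $\Delta$. The special case
$\nu = w = 0$ was treated for $SU(2)$ in \cite{5} and for the Curci-Ferrari
gauge in \cite{14}.

We remove a factor $\Gamma(1+\epsilon) (4\pi\mu^2)^\epsilon/(16\pi^2)$ from each
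loop and let $\doteq$ denote equality of pole parts. The one loop tadpole is
$I_u = - u^{1-\epsilon}/[\epsilon(1-\epsilon)]$. With
$e_u = (1 + 2\epsilon) u^{-2\epsilon}/\epsilon^2$, products of tadpoles and the
scalar sunset $H$ satisfy, \cite{17},
\begin{equation}
I_u I_v \doteq \half uv (e_u + e_v) ~~,~~
H_{uvx} \doteq - \half (1+\epsilon) (u e_u + v e_v + x e_x) ~.
\end{equation}
For $p + q + k = 0$ put $P = p^2$, $Q = q^2$, $K = k^2$ and
\begin{equation}
\langle n \rangle_{uvx} ~=~ \int_p \int_q
\frac{n(P,Q,K)}{PQK (P+u)(Q+v)(K+x)} ~.
\end{equation}
Our numerators are homogeneous quartics. Partial fractions reduce them to $H$
and products of tadpoles, in which $(p \cdot q)^2$ averages to $PQ/d$. Up to
permutations there are four cases. With $\Sigma = u + v + x$ they are
\begin{eqnarray}
2 \langle P^2 Q K \rangle &\doteq& u^2 e_u + v(u+x) e_v + x(u+v) e_x
+ u \Sigma/\epsilon \nonumber \\
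2 \langle P^2 Q^2 \rangle &\doteq& u^2 e_u + v^2 e_v + (u^2 + uv + v^2) e_x
+ uv/\epsilon \nonumber \\
2 \langle P^3 Q \rangle &\doteq& v \Sigma e_v + (u^2 + v \Sigma) e_x
+ u^2/\epsilon \nonumber \\
2 \langle P^4 \rangle &\doteq& (u \Sigma + v^2 + 3vx + x^2)(e_v + e_x)
+ vx/\epsilon ~.
\label{mono}
\end{eqnarray}

The triple gluon vertex is
\begin{equation}
\delta_{\mu\sigma} (p-q)_\tau + \delta_{\sigma\tau} (q-k)_\mu
+ \delta_{\tau\mu} (k-p)_\sigma
- \kappa ( \delta_{\mu\sigma} k_\tau - \delta_{\tau\mu} q_\sigma )
\end{equation}
where $\kappa = 1/\alpha$ if the line $p$ is diagonal and $\kappa = 0$
otherwise. We split each propagator into its transverse and longitudinal parts.
The squared vertex, summed over polarizations, is $n_1/(PQK)$ if all lines are
transverse. It is $n_2/(PQK)$ if only $k$ is longitudinal, and $n_3/(PQK)$ if
$q$ and $k$ are. It vanishes for three longitudinal off-diagonal lines. With
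$G = PQ - (p \cdot q)^2$,
\begin{eqnarray}
n_1 &=& G \left[ 4(d-2)(PQ + QK + KP) + (P+Q+K)^2 \right] \nonumber \\
n_2(\kappa) &=& (Q - P - \kappa K)^2 \left[ (d-1) PQ - G \right] \nonumber \\
n_3(\kappa) &=& (P + \kappa Q + \kappa K)^2 G ~.
\end{eqnarray}

Only two colour factors occur in the gluon and ghost graphs, namely
$f^{abc} f^{abc} = (1-2r) \Noda C_A$ and $f^{abi} f^{abi} = r \Noda C_A$. Here
$a$, $b$ and $c$ are off-diagonal indices. Including the quark loop,
\begin{equation}
W^{(2)} \doteq \frac{\Noda}{16\pi^2} \left[ \ab \left( (1-2r) E_o + r E_d
\right) + a T_F \Nf \left( J^2 e_J + r w^2 e_w \right) \right] ~.
\label{w2}
\end{equation}
With $T = (d-1) I_J + \alpha I_y$, the sunset and figure of eight graphs give
\begin{eqnarray}
E_o &=& -~ \frac{1}{12} \langle n_1 \rangle_{JJJ}
- \frac{\alpha}{4} \langle n_2(0) \rangle_{JJy}
- \frac{\alpha^2}{4} \langle n_3(0) \rangle_{Jyy}
+ \frac{d-1}{4d} T^2 \nonumber \\
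&& +~ \frac{1}{2} \langle GQK \rangle_{Jzz} + \frac{\alpha}{4} I_y I_z
- \frac{\alpha}{8} I_z^2 \nonumber \\
E_d &=& -~ \frac{1}{4} \langle n_1 \rangle_{wJJ}
- \frac{\alpha}{2} \langle n_2(1/\alpha) \rangle_{wJy}
- \frac{\alpha^2}{4} \langle n_3(1/\alpha) \rangle_{wyy} \nonumber \\
&& +~ \frac{d-1}{4d} T^2
+ \frac{d-1}{2d} \left( d - 1 + \frac{1}{\alpha} \right) I_w T \nonumber \\
&& +~ 2 \langle GQK \rangle_{wzz} + T I_z - (d-1) I_w I_z
- \frac{\alpha}{2} I_z^2 ~.
\end{eqnarray}
In each expression the last line collects the graphs with ghosts. Inserting
(\ref{mono}) we obtain
\begin{eqnarray}
16 E_o &\doteq& [ 6z - (35 + 3\alpha) J ] J e_J
+ [ 2 \alpha z - (3 + 2\alpha) y ] y e_y \nonumber \\
&& +~ 2 [ (3 - \alpha) z + \alpha y ] z e_z + 16 R_o/\epsilon \nonumber \\
16 E_d &\doteq& [ 24 z - (52 + 12\alpha) J - 9 (3 + \alpha) w ] J e_J
\nonumber \\
&& +~ [ 8 \alpha z - 4 (2\alpha^2 + 3\alpha + 3) J
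- 3 \alpha (3 + \alpha) w ] y e_y \nonumber \\
&& +~ 8 [ (3 - \alpha) z + (3 + \alpha^2) J - 3 w ] z e_z
- 44 w^2 e_w + 16 R_d/\epsilon
\label{poles}
\end{eqnarray}
where
\begin{eqnarray}
16 R_o &=& 8 z^2 + 2 J z - (4\alpha^2 + \alpha + 46) J^2 \nonumber \\
16 R_d &=& 32 z^2 - 32 J z - 16 (\alpha^2 - \alpha + 2) J^2 + 40 w z
\nonumber \\
&& -~ (\alpha^3 + 15 \alpha^2 + 3 \alpha + 117) w J
+ (5 - 18 \alpha - 3 \alpha^2) w^2 ~.
\end{eqnarray}

The one loop counterterms shift each squared mass $u$ by $\dot{u}/\epsilon$. In
the one loop energy they contribute $\Noda/(32\pi^2\epsilon)$ times
\begin{equation}
(d-1) \left( \dot{J} I_J + r \dot{w} I_w \right) + \dot{y} I_y
- 2 \dot{z} I_z ~.
\end{equation}
The terms $(\ln u)/\epsilon$ cancel if and only if the coefficients of $e_J$,
$e_y$, $e_z$ and $e_w$ in the square bracket of (\ref{w2}) are respectively
$\frac{3}{4} J \dot{J}$, $\frac{1}{4} y \dot{y}$, $- \frac{1}{2} z \dot{z}$ and
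$\frac{3}{4} r w \dot{w}$. Reading these off from (\ref{poles}), and using
$\nu = z - y$, we find at one loop
\begin{eqnarray}
\dot{J} &=& -~ \gamma_\Op J + \left[ \frac{1+2r}{2} \nu
- \frac{3r}{4} (\alpha + 3) w \right] \ab \nonumber \\
\dot{\nu} &=& \left[ -~ \frac{1+2r}{4} (\alpha + 3) \nu
+ \frac{3r}{4} (\alpha^2 + 3\alpha + 4) w \right] \ab \nonumber \\
\dot{w} &=& -~ \left[ \frac{11}{3} C_A - \frac{4}{3} T_F \Nf \right] a w ~.
\label{onel}
\end{eqnarray}
The residue of the remaining simple pole gives, through two loops,
\begin{eqnarray}
\Delta &=& -~ \frac{1}{4} \left( 3 J^2 + y^2 - 2 z^2 + 3 r w^2 \right)
\nonumber \\
&& +~ 2 \left[ J \dot{J} + r w \dot{w} + \ab \left( (1-2r) R_o + r R_d \right)
\right] ~.
\label{delta}
\end{eqnarray}

There are several checks. The calculation reproduces the one loop
$\beta$-function and the values of $\gamma_1$ and $\rho_1$ in (\ref{known}),
none of which was used as input. All $wJ$ and $wz$ terms cancel in the
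coefficient of $e_w$, as (\ref{ward}) requires. The $\nu$ terms of (\ref{onel})
agree with (\ref{main}), and (\ref{delta}) satisfies (\ref{vacid}). Lastly, for
$SU(2)$ the $w$ term of $\dot{J}$ agrees with the gluon self-energy of \cite{7}.

\section{Results}

We first complete the answer to the question left open in \cite{1}. From
(\ref{onel}),
\begin{equation}
\gamma_{\nu w} ~=~ \frac{3r}{4} \left( \alpha^2 + 3\alpha + 4 \right) \ab
+ O(a^2)
\end{equation}
and this has no real zero. A diagonal gluon mass therefore always generates a
ghost mass divergence which cannot be absorbed in $J$. The action containing
only $\Op$ and the diagonal operator is not renormalizable for any real $\alpha$
or any $N$, whereas by section 4 the single addition of $(\cb,c)$ suffices to
all orders. The effect survives as $\alpha \rightarrow 0$. In particular, the
action of \cite{7}, which has $z = \alpha J$, needs an independent ghost mass
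when its ghost sector is renormalized.

Next, (\ref{main}) gives the whole off-diagonal block of the mixing matrix at
three loops by differentiating the results of \cite{6}. For $\Nf = 0$ the first
two orders are
\begin{eqnarray}
- 2 \gamma_\Op^\prime &=& \frac{1+2r}{2} \ab + \left[ 11 + 2\alpha
+ r (59 + 18\alpha) + r^2 (62 + 20\alpha) \right] \frac{\ab^2}{8} \nonumber \\
\gamma_\Op - \rho^\prime &=& \frac{1+2r}{4} (\alpha + 3) \ab
+ \left[ 190 + 138 \alpha + 12 \alpha^2 \right. \nonumber \\
&& +~ r (971 + 1002 \alpha + 108 \alpha^2) \nonumber \\
&& \left. +~ r^2 (120 \alpha^2 + 1092 \alpha - 78) \right] \frac{\ab^2}{96} ~.
\end{eqnarray}
The limit $r \rightarrow 0$ is the Curci-Ferrari gauge, which provides a two
loop check. In the basis and conventions of \cite{1}, (\ref{main}) becomes
\begin{eqnarray}
\gamma_{11} &=& \gamma_\Op - 2 \alpha \gamma_\Op^\prime ~~,~~
\gamma_{12} ~=~ \rho - \alpha \rho^\prime + 2 \alpha^2 \gamma_\Op^\prime
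\nonumber \\
\gamma_{21} &=& - 2 \gamma_\Op^\prime ~~,~~
\gamma_{22} ~=~ \gamma_\Op - \rho^\prime + 2 \alpha \gamma_\Op^\prime ~.
\end{eqnarray}
This reproduces $\gamma_{11}$, $\gamma_{12}$ and $\gamma_{22}$ of \cite{1}. We
find $\gamma_{21} = \half \ab + (\frac{11}{8} + \frac{\alpha}{4}) \ab^2$, which
differs from the printed entry by a factor $\alpha$ at one loop and a sign at
two loops. Our value is the one required by the relation
$\gamma_m = \gamma_{11} - \alpha \gamma_{21}$ of that article, so these appear
to be misprints.

We now turn to the effective potential for $\Op$ in Yang-Mills theory. Setting
$\nu = w = \Nf = 0$ in (\ref{delta}), equation (\ref{zeq}) reads
\begin{eqnarray}
\dot{\zeta} - 2 \gamma_\Op \zeta &=& -~ \half (3 - \alpha^2) + \delta \, \ab
+ O(\ab^2) \nonumber \\
\delta &=& -~ \frac{139}{6} + \frac{5\alpha}{4} + \alpha^2
+ r \left( 21 - \frac{5\alpha}{2} + 2 \alpha^2 \right) ~.
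\label{zeq2}
\end{eqnarray}
If $\zeta = \sum_{n \geq 0} \zeta_n \ab^{n-1}$ is regarded as a function of both
$\ab$ and $\alpha$, then $\zeta_n$ obeys
\begin{equation}
\rho_1 \zeta_n^\prime - \left( n b_0 + \rho_1^\prime \right) \zeta_n ~=~
\mbox{known terms} ~.
\end{equation}
The discriminant of the quadratic $\rho_1$ is proportional to
$169 - 576 r + 108 r^2$. As Golterman and Shamir observed in their analysis of
the one loop flow, \cite{9}, it is negative for $N = 2$ and $3$ and positive for
$N \geq 4$. For $N = 2$ and $3$ each $\zeta_n$ thus has an integration constant
which regularity on the real $\alpha$ axis cannot fix. An outside input such as
that of \cite{5} is then needed.

For $N \geq 4$ no such input is needed. The smaller zero of $\rho_1$, and the
slope there, are
\begin{equation}
\alpha_0 ~=~ \frac{13 - 18 r - 6 \lambda}{3 + 6r} ~~,~~
\lambda ~\equiv~ \rho_1^\prime(\alpha_0) ~=~
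\frac{1}{6} \sqrt{169 - 576 r + 108 r^2} ~.
\end{equation}
We reduce the couplings in the sense of \cite{18} by seeking a trajectory
$\alpha = \sum_{n \geq 0} \alpha_n \ab^n$ of the renormalization group. For
$n \geq 1$ the equation $\dot{\alpha} = \rho$ expresses
$(\lambda + n b_0) \alpha_n$ in terms of lower coefficients. Along this
trajectory $\zeta$ is a function of $\ab$ alone, with constant coefficients
$\zeta_n$. For $n \geq 0$ equation (\ref{zeq}) then expresses
$(\lambda + n b_0) \zeta_n$ in terms of known quantities. Since $\lambda$ and
$b_0$ are positive, both series exist and are unique to all orders. This is the
mechanism which fixes the LCO parameter in the Landau gauge, to which the
trajectory reduces as $N \rightarrow \infty$. With all functions evaluated at
$\alpha_0$,
\begin{eqnarray}
\alpha_1 &=& -~ \frac{\rho_2}{\lambda + b_0} ~~,~~
\zeta_0 ~=~ \frac{3 - \alpha_0^2}{2 \lambda} \nonumber \\
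\zeta_1 &=& \frac{ \left[ b_1 - 2 \gamma_2 + \half (1+2r) \alpha_1 \right]
\zeta_0 - \delta - \alpha_0 \alpha_1}{\lambda + b_0} ~.
\end{eqnarray}

Let $\phi = \partial W/\partial J$ and define the effective mass by
$m^2 = - 16 \pi^2 \ab \phi/(\Noda \zeta_0)$. To one loop the Legendre transform
$V = W - J \phi$ is
\begin{eqnarray}
V &=& \frac{\Noda m^4}{16\pi^2} \left[ \frac{\zeta_0}{2\ab} - \frac{\zeta_1}{2}
+ \frac{3}{4} \left( \ln \frac{m^2}{\mu^2} - \frac{5}{6} \right) \right.
\nonumber \\
&& \left. ~~~~~~~~~~ -~ \frac{\alpha_0^2}{4}
\left( \ln \frac{\alpha_0 m^2}{\mu^2} - \frac{3}{2} \right) \right] ~.
\end{eqnarray}
As $0 < \alpha_0 < \sqrt{3}$, this is bounded below. Its minimum is at
$m \neq 0$, where $V = - \Noda (3 - \alpha_0^2) m^4/(128\pi^2)$ lies below the
perturbative vacuum. Following \cite{2} we choose $\mu = m$ and use one loop
running, so that
\begin{equation}
\frac{\zeta_0}{\ab} ~=~ \zeta_1 + \frac{1}{2}
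+ \frac{\alpha_0^2}{2} \left( \ln \alpha_0 - 1 \right) ~~,~~
m ~=~ \Lambda_{\overline{\rm MS}} \, e^{3/(22 \ab)} ~.
\end{equation}
The off-diagonal ghost has mass $\sqrt{\alpha_0} \, m$. Some values are

\begin{center}
\begin{tabular}{c|ccccc}
$N$ & $\alpha_0$ & $\zeta_0$ & $\zeta_1$ & $\ab$ &
$m/\Lambda_{\overline{\rm MS}}$ \\
\hline
$4$ & $0.637$ & $1.381$ & $2.547$ & $0.502$ & $1.31$ \\
$5$ & $0.423$ & $1.110$ & $2.601$ & $0.378$ & $1.43$ \\
$6$ & $0.321$ & $0.997$ & $2.678$ & $0.325$ & $1.52$ \\
$10$ & $0.165$ & $0.841$ & $2.850$ & $0.254$ & $1.71$ \\
$\infty$ & $0$ & $9/13$ & $161/52$ & $36/187$ & $2.03$
\end{tabular}
\end{center}

\noindent
The last row recovers the Landau gauge values of \cite{2}, which is a further
check on (\ref{delta}). The masses are one loop estimates at a coupling which is
not small. Indeed the vacuum energy is about $0.12$ of its one loop Landau gauge
value for $N = 4$, and about $0.45$ for $N = 10$. If the exact vacuum energy is
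gauge independent, then higher orders must be substantial at the smaller values
of $N$.

\section{Conclusions}

We have shown that the off-diagonal gluon, ghost and diagonal gluon mass
operators of the $SU(N)$ MAG form a closed set under renormalization, and that
the ghost operator cannot be omitted once the diagonal one is present. The
abelian Ward identity does not forbid a source for the diagonal operator.
Instead it makes that source run exactly like the coupling. The rest of the
mixing matrix follows from the three loop functions of \cite{6}, apart from two
entries which we have given at one loop. We have also obtained the two loop
vacuum divergences, and from them a one loop potential for every $N \geq 4$
which uses no input from another gauge.

Several things have not been achieved. The two loop MAG potential needs $\Delta$
at three loops. A one loop potential which includes the diagonal condensate
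needs $\gamma_{Jw}$ and $\gamma_{\nu w}$ at two loops, so we make no claim about
whether a diagonal mass is generated dynamically. Finally, for $SU(2)$ and
$SU(3)$ the renormalization group alone does not fix the LCO parameter, and a
unique potential for these groups requires a further principle.

\end{document}
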